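\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbC}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title{Fusion systems and the orders of finite overgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

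\begin{abstract}
By a lemma of P.~Hall, all isomorphisms between subgroups of a group of order $N$ become conjugations in the symmetric group of degree $N$. We show that the resulting bound $N!$ on the order of such an overgroup is optimal up to a factor of two. For infinitely many $2$-groups, the alternating group of degree $N$ is the unique smallest overgroup with this property, and two isomorphisms already force it. We also show that making two involutions conjugate can require an overgroup of order at least $2^{N^{2/3}/500}$.
\end{abstract}

\maketitle

\section{Introduction}\label{section:Introduction}

In \cite{hnn}, Higman, Neumann, and Neumann proved that an isomorphism between two subgroups of a group $G$ is always induced by conjugation in some group containing $G$. When $G$ is finite, the larger group can be chosen finite. Indeed, P.~Hall \cite{hall} observed that if $G$ is embedded in $\Sym(G)$ by the regular action, then all isomorphisms between its subgroups become conjugations at once. This is the step which is iterated in the construction of his universal locally finite group. Permutation groups are used in a similar way by B.~H.~Neumann \cite{neumann} to embed amalgams of finite groups in finite groups, and by S.~Park \cite{park1,park2} to realize fusion systems.

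These constructions produce very large groups, and we are interested in the problem of deciding whether this can be avoided. Let $h(G)$ denote the least order of a finite group containing $G$ in which every isomorphism between subgroups of $G$ is induced by conjugation. Hall's lemma says that $h(G)\leq |G|!$. How large can $h(G)$ really be?

Problems of this type have been studied in two neighboring situations. For extensions of partial isomorphisms of graphs, the question of size goes back to Hrushovski \cite{hrushovski} and is taken up in \cite{bchk}. For groups, Baranov and Klyachko \cite{baranov-klyachko} asked whether the bound $2|G|^2$ for adjoining a square root, which comes from a wreath product, is sharp. This was recently answered positively in \cite{root}. We have not found the question about $h(G)$ stated in print, and we know of no earlier result on its largest possible value other than Hall's upper bound.

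Our main result shows that Hall's construction is essentially the best one.

\begin{theorem}\label{theorem:Main}
Let $m=2^a$ with $a\geq 16$, let $G=\bbZ/m\wr\bbZ/2$, and let $N=|G|=2m^2$.
\begin{enumerate}
\item The regular action embeds $G$ in $\Alt(N)$, and every isomorphism between subgroups of $G$ is induced by conjugation in $\Alt(N)$.
\item There are two isomorphisms $\varphi$ and $\psi$ between subgroups of $G$ with the following property. If $H$ is a finite group containing $G$, and $\varphi$ and $\psi$ extend to automorphisms of $H$, then either $|H|\geq N!$, or $H\cong\Alt(N)$ with $G$ acting regularly.
\end{enumerate}
In particular, $h(G)=N!/2$.
\end{theorem}

Note that the automorphisms in (2) need not be inner. Each of the two isomorphisms by itself becomes a conjugation in a group of order polynomial in $N$ (see Remark \ref{remark:Separately}).

The proof goes as follows. The isomorphism $\psi$ destroys all proper nontrivial normal subgroups of $G$, and this forces $G$ into a nonabelian composition factor $T$ of $H$. The isomorphism $\varphi$ forces $T$ to induce a large group of automorphisms on the base group $(\bbZ/m)^2$. If $T$ is alternating, a count of fixed points shows that $G$ has a regular orbit, unless $H$ is far larger than $N!$. If $T$ is of Lie type, we show that its natural module has dimension at least $m^{3/2}/12$, and so $T$ is again too large. We use the classification of finite simple groups to know that there are no other cases.

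A variation of the argument applies to the simplest instance of the problem, in which one only asks for two elements of the same order to become conjugate.

\begin{theorem}\label{theorem:Involutions}
For every $a\geq 11$, there is a group $P$ of order $N=2^{3a+1}$ with two involutions $z$ and $s$ such that the following holds. If $H$ is a finite group containing $P$ and some automorphism of $H$ takes $z$ to $s$, then
$$|H|\geq 2^{N^{2/3}/500}.$$
\end{theorem}

We do not know whether the exponent $2/3$ is optimal.

For a subgroup $S$ of a finite group $H$, let $\cF_S(H)$ denote the category whose objects are the subgroups of $S$ and whose morphisms are the maps induced by conjugation in $H$. Park \cite{park2} proved that every fusion system on a finite $p$-group $S$, saturated or not, is equal to $\cF_S(H)$ for some finite group $H$, where $S$ is not required to be a Sylow subgroup. Theorem \ref{theorem:Main} shows that $H$ cannot in general be small.

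\begin{corollary}\label{corollary:Fusion}
There are infinitely many $2$-groups $S$ with the following property. If $\cF$ is the fusion system on $S$ consisting of all monomorphisms between subgroups, then $\Alt(|S|)$ is the unique group of least order realizing $\cF$.
\end{corollary}

In Section \ref{section:Permutations}, we recall Hall's lemma, introduce $\varphi$ and $\psi$, and prove the first part of Theorem \ref{theorem:Main}. Sections \ref{section:StableActions} and \ref{section:Projective} contain the lower bounds for permutation representations and projective representations. Section \ref{section:Reduction} gives the reduction to simple groups, and the main theorems are proved in Section \ref{section:Proofs}.

\section{Realizing isomorphisms by permutations}\label{section:Permutations}

In this section, we fix our notation and prove the upper bound. A finite group is regarded as a subgroup of the symmetric group on its elements via left multiplication.

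\begin{lemma}[Hall \cite{hall}]\label{lemma:Hall}
Let $\theta:Q\to Q'$ be an isomorphism between subgroups of a finite group $K$. Then there is a $\sigma\in\Sym(K)$ such that $\sigma q\sigma^{-1}=\theta(q)$ for all $q\in Q$.
\end{lemma}

\begin{proof}
Choose representatives $k_1,\dots,k_r$ and $k_1',\dots,k_r'$ for the right cosets of $Q$ and $Q'$, and put $\sigma(qk_i)=\theta(q)k_i'$.
\end{proof}

Let $m=2^a$ with $a\geq 4$. Let $A=\la x\ra\times\la y\ra\cong(\bbZ/m)^2$, and let $G=A\rtimes\la s\ra$, where $s$ is an involution interchanging $x$ and $y$. The involutions of $A$ are
$$z_1=x^{m/2},\qquad z_2=y^{m/2},\qquad z=z_1z_2.$$
We write $E=\la z_1,z_2\ra$ and $V=\la z,s\ra$. Both are Klein four groups.

\begin{definition}\label{definition:Isomorphisms}
The isomorphisms $\varphi:A\to A$ and $\psi:V\to E$ are given by
$$\varphi(x)=x,\quad \varphi(y)=xy\qquad\text{and}\qquad \psi(z)=z_1,\quad\psi(s)=z.$$
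\end{definition}

We identify $\Aut(A)$ with $\GL_2(\bbZ/m)$ using the basis $x,y$. Then
$$s=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\varphi=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\varphi':=s\varphi s=\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$
Let $L$ be the subgroup of $\Aut(A)$ generated by $s$ and $\varphi$.

\begin{lemma}\label{lemma:Basic}
The following hold:
\begin{enumerate}
\item Every nontrivial normal subgroup of $G$ contains $z$, and $z$ is central.
\item Every involution in $G\setminus A$ is conjugate to $s$, and $|C_G(s)|=2m$.
\item All elements of order at most $4$ lie in the index two subgroup $G_0=\la x^2,xy,s\ra$.
\item The group $L$ contains $\SL_2(\bbZ/m)$, and $[L,L]$ contains $-1$, $\varphi^2$, and $\varphi'^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The center of the $2$-group $G$ is the cyclic group $\la xy\ra$, whose involution is $z$. This gives (1).

We have $(x^iy^js)^2=(xy)^{i+j}$. So the involutions outside $A$ are the elements $x^iy^{-i}s=x^isx^{-i}$. Also $C_G(s)=\la xy\ra\times\la s\ra$. This gives (2). The elements outside $G_0$ are $x^iy^j$ and $x^iy^js$ with $i+j$ odd, and these have orders $m$ and $2m$. This gives (3).

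The matrices $\varphi$ and $\varphi'$ generate $\SL_2(\bbZ/m)$. Since $\det s=-1$, the matrix $\delta=\diag(1,-1)$ lies in $L$. It inverts both $\varphi$ and $\varphi'$, and $[s,\delta]=-1$. This gives (4).
\end{proof}

\begin{proposition}\label{proposition:Upper}
We have $G\leq\Alt(G)$, and every isomorphism $\theta:Q\to Q'$ between subgroups of $G$ is induced by an even permutation of $G$.
\end{proposition}

\begin{proof}
In the regular action of a noncyclic $2$-group, each element is a product of an even number of cycles of equal length. So such a group acts by even permutations, and in particular $G\leq \Alt(G)$.

We may assume $Q\neq1$. Let $\sigma$ be as in Lemma \ref{lemma:Hall}. If $Q$ is cyclic, then each cycle of a generator of $Q$ is an odd permutation centralizing $Q$. After multiplying $\sigma$ by such a cycle if necessary, we can assume that $\sigma$ is even.

Now suppose that $Q$ is not cyclic. Then $Q$ has a subgroup $Q_0$ which is either a Klein four group or a quaternion group of order $8$. The centralizer of $Q_0$ in $\Sym(G)$ is a wreath product $Q_0\wr\Sym(|G:Q_0|)$. It consists of even permutations, because $Q_0$ is noncyclic and an interchange of two orbits is a product of $|Q_0|$ transpositions. Hence all permutations inducing $\theta|_{Q_0}$ have the same sign as $\sigma$.

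By Lemma \ref{lemma:Basic}(3), both $Q_0$ and $\theta(Q_0)$ lie in $G_0$. Choose $\sigma_0\in\Sym(G_0)$ inducing $\theta|_{Q_0}$, and extend it to $G=G_0\cup G_0x$ by $gx\mapsto\sigma_0(g)x$. The extension induces $\theta|_{Q_0}$, and it is even since it consists of two copies of $\sigma_0$. Therefore $\sigma$ is even.
\end{proof}

\section{Stable permutation representations}\label{section:StableActions}

In this section, we show that a small faithful $G$-set which is compatible with $\varphi$ and $\psi$ must contain the regular one.

\begin{definition}
A finite $G$-set $\Omega$ is called \emph{stable} if there are permutations $\alpha$ and $\beta$ of $\Omega$ such that
$$\alpha(g\omega)=\varphi(g)\alpha(\omega)\qquad\text{and}\qquad\beta(v\omega)=\psi(v)\beta(\omega)$$
for all $g\in A$, $v\in V$, and $\omega\in\Omega$.
\end{definition}

\begin{proposition}\label{proposition:StableSets}
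Let $\Omega$ be a stable $G$-set on which $z$ acts nontrivially. Then either $\Omega$ contains a regular $G$-orbit, or $|\Omega|\geq m^3/2$.
\end{proposition}

\begin{proof}
For an involution $e\in E$, let $Y_e$ be the set of points whose stabilizer in $E$ is exactly $\la e\ra$. The permutations $s$ and $\alpha$ generate a group which induces $L$ on $A$. Since $L$ is transitive on the involutions of $E$, the three sets $Y_e$ have the same size. Put $Y=\Fix(s)\setminus\Fix(z)$. Then
$$\beta(Y)=\Fix(z)\setminus\Fix(z_1)=Y_z,$$
so $|Y|=|Y_e|$ for every $e$.

First suppose that $Y$ is empty, and take a point $\omega$ moved by $z$. Since $Y_{z_1}$ and $Y_{z_2}$ are empty, $\omega$ is fixed by neither $z_1$ nor $z_2$. Since $z$ is central, it moves every point in the orbit of $\omega$. Hence none of these points is fixed by $s$, and so $\omega$ is not fixed by a conjugate of $s$. By Lemma \ref{lemma:Basic}(2), the stabilizer $G_\omega$ contains no involution. Thus the orbit of $\omega$ is regular.

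Now suppose that $Y$ is not empty, and take $\omega\in Y_z$. The stabilizer $A_\omega$ has $z$ as its only involution, so it is cyclic of some order $r\geq2$. The group $A$ has $3r/2$ cyclic subgroups of order $r$. They are permuted transitively by $\SL_2(\bbZ/m)\leq L$, and $r/2$ of them contain $z$. Each of these $r/2$ subgroups is therefore the stabilizer of an $A$-orbit in $Y_z$, and each such orbit has $m^2/r$ points. We conclude that
$$|Y|=|Y_z|\geq m^2/2.$$

Let $\eta\in Y$. The subgroup $A_\eta$ is normalized by $A$ and by $s$, and it does not contain $z$. By Lemma \ref{lemma:Basic}(1), it is trivial, and hence $G_\eta=\la s\ra$. So the orbit of $\eta$ has $m^2$ points, of which exactly $|C_G(s)|/2=m$ lie in $Y$. Summing over the orbits that meet $Y$, we obtain $|\Omega|\geq m|Y|\geq m^3/2$.
\end{proof}

\section{Projective representations}\label{section:Projective}

Throughout this section, $F$ is an algebraically closed field. If $g$ and $g'$ are commuting elements of $\PGL_d(F)$, then the commutator of their lifts to $\GL_d(F)$ is a scalar $c(g,g')$ which does not depend on the lifts. On an abelian subgroup, $c$ is an alternating bimultiplicative pairing, and it is invariant under the normalizer of that subgroup.

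In characteristic different from $2$, we will count weights. The weights of a projective representation are permuted only by affine maps, so we need the following lemma.

\begin{lemma}\label{lemma:Affine}
Let $n\geq8$ be a power of $2$, let $X=(\bbZ/n)^2$, and let $\Gamma\leq\GL_2(\bbZ/n)$ be generated by
$$-1,\qquad U=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad U'=\begin{pmatrix}1&0\\2&1\end{pmatrix}.$$
Let $\Lambda$ be a subset of $X$ such that $0\in\Lambda$, $\Lambda\not\subseteq2X$, and $\gamma\Lambda$ is a translate of $\Lambda$ for every $\gamma\in\Gamma$. Then $|\Lambda|\geq n^2/64$.
\end{lemma}

\begin{proof}
The subgroup $R=\{\rho\in X\mid\Lambda+\rho=\Lambda\}$ is $\Gamma$-invariant. Since $-1\in\Gamma$, there is a $b\in X$ with $\Lambda=b-\Lambda$. Define
$$\Lambda'=\{2\lambda-b+\rho\mid\lambda\in\Lambda,\ \rho\in R\}.$$
Both $\Lambda$ and $\Lambda'$ are unions of $R$-cosets, and $\lambda\mapsto2\lambda-b$ induces a surjection $\Lambda/R\to\Lambda'/R$. Hence $|\Lambda'|\leq|\Lambda|$.

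Let $\gamma\in\Gamma$ and write $\gamma\Lambda=\Lambda+t$. Applying $\gamma$ to the equation $\Lambda=b-\Lambda$ gives
$$\Lambda+t=\gamma b-\Lambda-t=\Lambda+\gamma b-b-t.$$
So $\gamma b-b-2t\in R$, and this implies $\gamma\Lambda'\subseteq\Lambda'$. Thus $\Lambda'$ is $\Gamma$-invariant.

Take $\lambda\in\Lambda\setminus2X$. The elements $-b$ and $2\lambda-b$ of $\Lambda'$ differ by $2\lambda\notin4X$, so $\Lambda'$ contains an element $(\xi_1,\xi_2)\notin4X$. By symmetry, we may assume that $\xi_2$ is not divisible by $4$. Applying powers of $U$, we see that $(\eta,\xi_2)\in\Lambda'$ for every $\eta\equiv\xi_1\pmod4$. At least $n/8$ of these $\eta$ are not divisible by $8$. For each of them, applying powers of $U'$ shows that $(\eta,\zeta)\in\Lambda'$ for all $n/8$ elements $\zeta\equiv\xi_2\pmod 8$. Therefore $|\Lambda'|\geq n^2/64$.
\end{proof}

\begin{proposition}\label{proposition:Odd}
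Suppose that $F$ has characteristic different from $2$. If $A$ is embedded in $\PGL_d(F)$ so that its normalizer induces the automorphisms $s$, $-1$, $\varphi^2$, and $\varphi'^2$, then $d\geq m^2/256$.
\end{proposition}

\begin{proof}
Invariance under $s$ gives $c(x,y)=c(y,x)=c(x,y)^{-1}$. Hence $c$ is trivial on $B=\la x^2,y^2\ra$, and the preimage $\widetilde B$ of $B$ in $\GL_d(F)$ is abelian. Each of its elements is a scalar multiple of an element of $2$-power order, so $\widetilde B$ is diagonalizable.

Fix a weight $\lambda_0$ of $\widetilde B$ on $F^d$. For every weight $\lambda$, the character $\lambda\lambda_0^{-1}$ is trivial on scalars, so it lies in
$$X=\Hom(B,F^\times)\cong(\bbZ/n)^2,\qquad n=m/2.$$
Let $\Lambda\subseteq X$ be the set of these characters, and write $X$ additively. Then $0\in\Lambda$ and $|\Lambda|\leq d$. An element of $B$ killed by all of $\Lambda$ lifts to a scalar, so it is trivial. Hence $\Lambda$ generates $X$, and in particular $\Lambda\not\subseteq2X$.

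An element of the normalizer of $A$ permutes the weights, so its action on $X$ takes $\Lambda$ to a translate of $\Lambda$. The action on $X$ is by inverse transpose matrices, and the inverse transposes of $-1$, $\varphi^2$, $\varphi'^2$ are $-1$, $U'^{-1}$, $U^{-1}$. Lemma \ref{lemma:Affine} gives $d\geq n^2/64$.
\end{proof}

In characteristic $2$, there is only one weight. In its place we use a theorem of Gerstenhaber \cite{gerstenhaber}: the unital algebra generated by two commuting $d\times d$ matrices over a field has dimension at most $d$.

\begin{proposition}\label{proposition:Even}
Suppose that $F$ has characteristic $2$. If $A$ is embedded in $\PGL_d(F)$ so that its normalizer induces $\varphi^2$, then $d\geq m^{3/2}/12$.
\end{proposition}

\begin{proof}
The group $F^\times$ is uniquely $2$-divisible. So $c$ is trivial on $A$, and every element of $A$ has a unique lift of $2$-power order. These lifts form a copy of $A$ in $\GL_d(F)$, which we denote by the same letter. Let $R$ be the algebra generated by the matrices $x$ and $y$. By hypothesis, $R$ has an automorphism $\tau$ with $\tau(x)=x$ and $\tau(y)=x^2y$. Put $t=x-1$. Then $t$ is nilpotent and $t^{m/2}=x^{m/2}-1\neq0$.

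Let $n=\lfloor\sqrt{m/8}\rfloor$. We claim that the elements $t^jy^i$, for $0\leq j<m/4$ and $0\leq i\leq n$, are linearly independent. If not, there is a relation
$$\sum_{i=0}^nf_i(t)y^i=0,$$
where the $f_i$ are polynomials of degree less than $m/4$ and $f_l\neq0$ for some $l$. The map $\tau$ is $F[t]$-linear and multiplies $y^i$ by $x^{2i}$. Applying the operator $\prod_{i\neq l}(\tau-x^{2i})$ to the relation, we get
\begin{equation}\label{equation:Product}
f_l(t)\,y^l\prod_{i\neq l}(x^{2l}-x^{2i})=0.
\end{equation}
For a positive integer $k$, the element $x^k-1$ is a unit times $t^q$, where $q$ is the largest power of $2$ dividing $k$. So each of the $n$ factors $x^{2l}-x^{2i}$ is a unit times a power of $t$ with exponent at most $2n$. Also $f_l(t)$ is a unit times a power of $t$ with exponent less than $m/4$. Thus \eqref{equation:Product} says that $t^e=0$ for some $e<m/4+2n^2\leq m/2$. This is a contradiction, and the claim follows.

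By Gerstenhaber's theorem,
$$d\geq\dim R\geq(n+1)\frac m4>\frac{m^{3/2}}{4\sqrt8}>\frac{m^{3/2}}{12}.\qedhere$$
\end{proof}

The last result of this section is used for Theorem \ref{theorem:Involutions}.

\begin{proposition}\label{proposition:Heisenberg}
Let $T$ be a finite group with elements $f$, $g$, and $\sigma$. Assume that $e=[f,g]$ commutes with all three elements, that the order $n$ of $e$ is a power of $2$ with $n\geq4$, and that $\sigma$ inverts $f$ and $g$.
\begin{enumerate}
\item If $T\leq\Sym(\nu)$, then $\nu\geq n^2/2$.
\item If $T\leq\PGL_d(F)$, then $d\geq n/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the following standard observation. Suppose that the commutator of two invertible matrices commutes with both of them. Then both matrices preserve each eigenspace of the commutator. Taking determinants, we see that the dimension of the eigenspace for an eigenvalue $\lambda$ is divisible by the order of $\lambda$.

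In (1), the permutation $e$ has a cycle of length $n$. So all $n/2$ primitive $n$-th roots of unity are eigenvalues of $e$ on $\bbC^\nu$, and each has multiplicity at least $n$.

In (2), first assume that $F$ has characteristic $2$. Then $e$ has a unipotent lift $\tilde e$ of order $n$. Since $(\tilde e-1)^{n/2}\neq0$, we have $d>n/2$.

In any other characteristic, invariance under $\sigma$ gives $c(e,f)^2=c(e,g)^2=1$. Hence every lift of $e^2$ commutes with lifts $\tilde f$ and $\tilde g$ of $f$ and $g$. In particular, this holds for $[\tilde f,\tilde g^2]$. This matrix is diagonalizable and has order $n/2$ modulo scalars, so the ratio of some two of its eigenvalues has order $n/2$. One of these two eigenvalues has order divisible by $n/2$, and the observation gives $d\geq n/2$.
\end{proof}

\section{Reduction to simple groups}\label{section:Reduction}

We now explain how to pass from an arbitrary overgroup to a power of a simple group.

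\begin{lemma}\label{lemma:Reduction}
Let $S$ be a subgroup of a finite group $H$, and let $z\neq1$ be an element which lies in every nontrivial normal subgroup of $S$. Let $\cA$ be a group of automorphisms of $H$ containing the inner automorphisms. Then $H$ has an $\cA$-invariant subgroup $K$ with $K\cap S=1$ such that the subgroup $M$ of $H/K$ generated by the $\cA$-orbit of $z$ is a direct product of isomorphic simple groups.
\end{lemma}

\begin{proof}
Let $K$ be maximal among the $\cA$-invariant subgroups not containing $z$. Then $K$ is normal in $H$. The normal subgroup $K\cap S$ of $S$ does not contain $z$, so it is trivial. By maximality, every nontrivial $\cA$-invariant subgroup of $H/K$ contains $M$. So $M$ is characteristically simple, and the result follows.
\end{proof}

We need the following consequence of the classification of finite simple groups. See \cite{gls} and \cite{kleidman-liebeck} for the groups of Lie type, and \cite{atlas} for the sporadic groups.

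\begin{theorem}\label{theorem:Classification}
Let $T$ be a nonabelian finite simple group containing an element of order at least $128$. Then either $T$ is an alternating group, or $T$ embeds in $\PGL_d(F)$ for some algebraically closed field $F$ and some $d$ such that
$$d\leq248\qquad\text{or}\qquad|T|\geq2^{d(d-2)/4}.$$
\end{theorem}

\begin{proof}
The elements of sporadic groups have order at most $119$. The exceptional groups of Lie type, including the Suzuki, Ree, and Tits groups, have faithful projective representations of dimension at most $248$ in the defining characteristic.

For a classical group with parameter $q$, we take the natural module, of dimension $d$. A Sylow subgroup for the defining characteristic has order $q^{d(d-1)/2}$ in the linear and unitary cases, $q^{d^2/4}$ in the symplectic case, and $q^{(d-1)^2/4}$ or $q^{d(d-2)/4}$ in the orthogonal cases.
\end{proof}

We also use the fact that for $\nu\geq7$, the automorphism group of $\Alt(\nu)^k$ is $\Sym(\nu)\wr\Sym(k)$, and the inequality $|\Alt(\nu)|\geq2^\nu$ for $\nu\geq5$.

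\section{Lower bounds for overgroups}\label{section:Proofs}

We are now in a position to prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{theorem:Main}]
Part (1) is Proposition \ref{proposition:Upper}. For (2), let $\varphi$ and $\psi$ be as in Definition \ref{definition:Isomorphisms}, and let $\alpha$ and $\beta$ be automorphisms of $H$ extending them. Assume that $|H|<N!$. Since $m=2^a\geq1440(2a+1)$ for $a\geq16$, we have
\begin{equation}\label{equation:Size}
\log_2|H|<N\log_2N=2m^2(2a+1)\leq m^3/720.
\end{equation}

Let $\cA$ be generated by $\alpha$, $\beta$, and the inner automorphisms of $H$. By Lemma \ref{lemma:Basic}(1), we can apply Lemma \ref{lemma:Reduction} with $S=G$. We obtain $K$ and $M\cong T^k$, where $T$ is simple, and we identify $G$ with its image in $H/K$. The group $M$ is $\cA$-invariant and contains $z$. So it contains
$$s=\beta^{-1}(z),\qquad xy^{-1}=(xsx^{-1})s,\qquad y^{-1}=\alpha(xy^{-1}).$$
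These elements generate $G$. Hence $G\leq M$, and $T$ is nonabelian.

Choose a projection $\pi:M\to T$ onto a factor such that $\pi(z)\neq1$. By Lemma \ref{lemma:Basic}(1), $\pi$ is injective on $G$. In particular, $T$ has an element of order $m$, so Theorem \ref{theorem:Classification} applies to $T$.

Suppose first that $T$ is not alternating, and take $T\leq\PGL_d(F)$ as in that theorem. Let $\Delta\leq\Aut(A)$ be the group of automorphisms induced by $N_M(A)$. It contains $s$. It is normalized by $\varphi$, because $\alpha$ preserves both $M$ and $A$. Thus $\Delta\cap L$ is normal in $L$ with cyclic quotient, and so $[L,L]\leq\Delta$. By Lemma \ref{lemma:Basic}(4), the normalizer of $\pi(A)$ in $T$ induces $s$, $-1$, $\varphi^2$, and $\varphi'^2$. Propositions \ref{proposition:Odd} and \ref{proposition:Even} now give
$$d\geq\min\{m^2/256,\ m^{3/2}/12\}=m^{3/2}/12>248.$$
Therefore
$$\log_2|T|\geq d(d-2)/4\geq d^2/5\geq m^3/720,$$
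which contradicts \eqref{equation:Size}.

Hence $T=\Alt(\nu)$, where $\nu\geq m$. The group $M$ acts faithfully on the disjoint union $\Omega$ of $k$ sets of size $\nu$, preserving each of them. Every automorphism of $M$ is induced by a permutation of $\Omega$. Applying this to $\alpha$ and $\beta$, we see that $\Omega$ is a stable $G$-set. Moreover,
$$|\Omega|=k\nu\leq\log_2|M|<m^3/2$$
by \eqref{equation:Size}. So by Proposition \ref{proposition:StableSets}, $G$ has a regular orbit on $\Omega$. This orbit lies in one of the $k$ sets, and hence $\nu\geq N$.

Finally, $|M|=(\nu!/2)^k$ divides $|H|$, and $|H|<N!$. This forces $\nu=N$, $k=1$, and $|H|=|M|$. We conclude that $K=1$ and $H=\Alt(N)$, with $G$ acting regularly.
\end{proof}

Corollary \ref{corollary:Fusion} follows by taking $S=G$. Part (1) of the theorem says that $\cF=\cF_S(\Alt(N))$, and part (2) applies to every finite group realizing $\cF$. In fact, the lower bound holds for every fusion system on $G$ which contains $\varphi$ and $\psi$.

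\begin{remark}\label{remark:Separately}
Both isomorphisms are needed in Theorem \ref{theorem:Main}. The isomorphism $\varphi$ is a conjugation in the group $A\rtimes\GL_2(\bbZ/m)$, which contains $G$ and has order less than $m^6$.

For $\psi$, take a prime $q\equiv1\pmod m$. Embed $G$ in $\GL_2(q)$ as a group of monomial matrices, and then in $\SL_3(q)$ by $g\mapsto\diag(g,\det g^{-1})$. A faithful $3$-dimensional representation of a Klein four group with trivial determinant is the sum of the three nontrivial characters. So $\psi$ is induced by an element of $\GL_3(q)$, and we can correct the determinant by a diagonal matrix, which centralizes $E$. By Linnik's theorem, $q$ can be chosen polynomial in $m$.
\end{remark}

It remains to treat the case of two involutions. Here the role of $\varphi$ is played by an element of the group itself.

\begin{proof}[Proof of Theorem \ref{theorem:Involutions}]
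Let $m=2^a$, and let $P\leq\GL_3(\bbZ/m)$ be the group of upper triangular matrices with diagonal $(1,\pm1,1)$. It has order $N=2m^3$. Using matrix units, put
$$u=1+e_{12},\qquad v=1+e_{23},\qquad w=1+e_{13},\qquad s=\diag(1,-1,1).$$
Then $[u,v]=w$, the involution $s$ inverts $u$ and $v$, and the center of $P$ is $\la w\ra$. So every nontrivial normal subgroup of $P$ contains $z=w^{m/2}$.

Let $H$ be as in the theorem, and apply Lemma \ref{lemma:Reduction} with $S=P$ and $\cA=\Aut(H)$. The resulting group $M\cong T^k$ contains $z$, and hence $s$. Since $M$ is normal in $H/K$, it also contains $u^2$ and $v^2$. Their commutator is $w^4\neq1$, so $T$ is nonabelian. Choose a projection $\pi:M\to T$ with $\pi(z)\neq1$. As $z$ is a power of $w^4$, the element $\pi(w^4)$ has order $n=m/4\geq512$. So Theorem \ref{theorem:Classification} applies to $T$, and Proposition \ref{proposition:Heisenberg} applies with $f=\pi(u^2)$, $g=\pi(v^2)$, and $\sigma=\pi(s)$.

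If $T=\Alt(\nu)$, then $\log_2|T|\geq\nu\geq m^2/32$. Otherwise, $T\leq\PGL_d(F)$ with $d\geq m/8\geq256$, and
$$\log_2|T|\geq d(d-2)/4\geq m^2/260.$$
Since $N^{2/3}<1.6\,m^2$, in both cases we have $\log_2|H|\geq N^{2/3}/500$.
\end{proof}

Theorem \ref{theorem:Involutions} also gives a lower bound for amalgams. Form the amalgam of $P$ and $\Alt(4)$ along the Klein four group $\la z,s\ra$. Neumann's permutational product \cite{neumann} embeds it in a permutation group of degree $3N$. On the other hand, $z$ and $s$ are conjugate in every group containing the amalgam, so every such finite group has order at least $2^{N^{2/3}/500}$.

\end{document}
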